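# A short proof of the temporal Ghouila-Houri theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charbit, Habib and Sorondo proved that a temporal graph has a temporal transitive orientation if and only if it has an almost temporal transitive orientation, if and only if its necessary arcs form an acyclic digraph. We give a short, self-contained proof. Start from any almost temporal transitive orientation and, for each vertex in turn, reverse all arcs from its out-neighbours to its in-neighbours. The result is temporally transitive. The same argument covers graphs with several labels per edge. It also leads to an $O(nm)$ recognition and orientation algorithm, improving the previous bound $O(nm+\min\{kn,m^2\})$.

## 1. Introduction

### 1.1 Definitions and statement

A *temporal graph* $\mathcal G$ is a finite simple graph $(V,E)$ with a labelling $\lambda:E\to\mathbb N$. Put $n=|V|$ and $m=|E|$, and set $\lambda(xy)=-\infty$ when $xy\notin E$. An *arc* is an ordered pair $e=(x,y)$ with $xy\in E$, and its reverse is $\bar e=(y,x)$. An *orientation* contains exactly one of the two arcs of each edge. We write $x\to y$ when it contains $(x,y)$.

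A *path* $xyz$ always consists of three distinct vertices with $xy,yz\in E$. It is *time-respecting* if $\lambda(xy)\le\lambda(yz)$. It is *bad* if it is time-respecting and $\lambda(xz)<\lambda(yz)$. A directed path $x\to y\to z$ *has a shortcut* if $x\to z$ and $\lambda(xz)\ge\lambda(yz)$. An orientation is

- *temporally transitive* (a **TTO**) if every time-respecting directed path has a shortcut;
- *quasi-temporally transitive* (a **QTTO**) if no directed path is bad.

A triangle is *monolabel*, of label $t$, if all its edges have label $t$. Four distinct vertices $(a,b,c,d)$ are *correlated* (a "correlated monolabel triangle" in [3]) if $abc$ is a triangle of some label $t$, both $bd$ and $cd$ are edges, and
$$\lambda(ad)<t,\qquad \lambda(bd)\le t,\qquad \lambda(cd)>t .$$

The digraphs $\mathrm{Imp}$ and $\mathrm{Aug}$ have the arcs of $\mathcal G$ as their vertices. We call their edges *implications*.

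- For each bad path $xyz$, $\mathrm{Imp}$ contains $(x,y)\Rightarrow(z,y)$ and $(y,z)\Rightarrow(y,x)$.
- $\mathrm{Aug}$ consists of $\mathrm{Imp}$ together with $(b,c)\Rightarrow(a,c)$ and $(c,a)\Rightarrow(c,b)$ for each correlated $(a,b,c,d)$.

An arc $e$ *forces* an arc $f$ if $f$ is reachable from $e$ in $\mathrm{Aug}$, allowing $f=e$. An orientation is *almost temporally transitive* (an **ATTO**) if it is closed under forcing. An arc $e$ is *necessary* if $\bar e$ forces $e$, and $\mathrm{Ness}(\mathcal G)$ is the set of necessary arcs.

**Theorem 1** (Charbit, Habib and Sorondo [3, Theorem 2]). *For a temporal graph $\mathcal G$, the following are equivalent.*

*(i) $\mathcal G$ has a TTO.*

*(ii) $\mathcal G$ has an ATTO.*

*(iii) The digraph $(V,\mathrm{Ness}(\mathcal G))$ is acyclic, where two opposite arcs count as a cycle.*

### 1.2 Previous work

When all labels are equal, (i)⇔(ii) is Ghouila-Houri's theorem [5] that a graph with a quasi-transitive orientation has a transitive one. He proved it by induction, contracting modules. Other approaches use implication classes [6], a lexicographic rule [7], or on-line reorientation [4].

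Mertzios, Molter, Renken, Spirakis and Zschoche [8] introduced TTOs and gave a polynomial-time recognition algorithm with a technically involved analysis.

To my knowledge, the only previous proof of Theorem 1 is the one in [3]. After its preliminary observations, it has four stages:

1. A triangle lemma is proved in four cases, two of them on five vertices, and is then iterated along chains of implications (Lemmas 5 and 6).
2. No necessary arc lies on a directed triangle of an ATTO (Lemma 7).
3. A minimal-cycle argument shows that $\mathrm{Ness}(\mathcal G)$ is acyclic (Lemma 8).
4. A TTO is built from a linear extension of $\mathrm{Ness}(\mathcal G)$ by the lexicographic method of Hell and Huang [7].

That paper obtains an algorithm running in time $O(nm+\min\{kn,m^2\})$, where $k$ is the number of monolabel triangles. It also states a multilabel version of these results, with the proofs omitted.

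### 1.3 What is new

To *pivot* an orientation $O$ at a vertex $w$ is to reverse every arc that goes from an out-neighbour of $w$ to an in-neighbour of $w$. This operation ignores the labels.

**Theorem 2.** *Pivoting once at each vertex, in any order, turns any ATTO into a TTO.*

Theorem 2 follows from one short lemma about four vertices, and it replaces all four stages above. The key point is that a pivot creates no directed triangle. The extra implications of $\mathrm{Aug}$ only forbid certain directed triangles, so they are preserved automatically and the five-vertex cases never arise. Section 2 contains the whole proof of Theorems 1 and 2. It uses no outside result, not even the static theorem.

Section 3 uses the same lemma to improve the running time.

**Theorem 3.** *In time $O(nm)$ one can find a TTO of a temporal graph or decide that none exists.*

Section 4 extends all three theorems to multilabel graphs.

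The elementary facts (F1)–(F3) below are observations from [3] and are reproved here. The two label computations in Lemma A correspond to the two easier cases of the triangle lemma of [3], itself an analogue of the triangle lemma in [6]. On tournaments, pivoting is the partition step of quicksort, as used for instance in [1].

## 2. The proof

### 2.1 Three elementary facts

**(F1)** *Every directed triangle of a QTTO is monolabel.*

If $y\to z$ has the largest label in $x\to y\to z\to x$, then so does the next arc $z\to x$, because $xyz$ is not bad. Continue around the triangle.

**(F2)** *Every TTO is acyclic. Hence the TTOs are exactly the QTTOs with no directed triangle.*

On a shortest directed cycle, take an arc $y\to z$ of largest label and the preceding arc $x\to y$. The shortcut $x\to z$ gives a shorter cycle.

**(F3)** *The ATTOs are exactly the QTTOs in which no correlated $(a,b,c,d)$ has $a\to b\to c\to a$.*

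An orientation obeys the implications of $\mathrm{Imp}$ exactly when it is a QTTO. The two extra implications for a correlated $(a,b,c,d)$ both say that $b\to c\to a$ does not occur. The paths $bcd$, $bdc$ and $dba$ are bad, so $\mathrm{Imp}$ contains
$$(b,c)\Rightarrow(d,c)\Rightarrow(d,b)\Rightarrow(a,b).\tag{1}$$
Thus a QTTO contains $b\to c\to a$ if and only if it contains $a\to b\to c\to a$.

### 2.2 Pivoting

Let $O^w$ be the result of pivoting $O$ at $w$. Call the arcs of $O^w\setminus O$ *new*. The arcs at $w$ are unchanged, and by construction $O^w$ has no directed triangle through $w$.

**Lemma A.** *Let $O$ be a QTTO, and let $x\to y\to z$ be a time-respecting path in $O^w$.*

*(a) If $(x,y)$ is new, then the path has a shortcut in $O^w$.*

*(b) If $(y,z)$ is new and the path is bad, then $(z,y,w,x)$ is correlated.*

*Proof.* All arrows refer to $O^w$. Each new arc $p\to q$ comes with a detour $p\to w\to q$, and by (F1) for $O$ these three edges have the same label.

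In particular, a new arc $p\to q$ cannot be preceded by $w\to p$ or followed by $q\to w$. So a directed path containing $w$ has no new arc, and is therefore not bad. Since no directed triangle contains $w$, we obtain:

> $(*)$ Every time-respecting directed path containing $w$ has a shortcut.

(a) We have $x\to w\to y\to z$, with $\lambda(xw)=\lambda(wy)=\lambda(xy)\le\lambda(yz)$. Applying $(*)$ to $wyz$ gives $w\to z$ and $\lambda(wz)\ge\lambda(yz)$. Now $(*)$ applies to $xwz$, and gives $x\to z$ and $\lambda(xz)\ge\lambda(wz)\ge\lambda(yz)$.

(b) We have $x\to y\to w\to z$, and the triangle $zyw$ has some label $t$. Since $xyz$ is bad, $\lambda(xz)<t$ and $\lambda(xy)\le t$. Applying $(*)$ to $xyw$ gives $x\to w$. The path $x\to w\to z$ has no shortcut, because $\lambda(xz)<t$. By $(*)$ it is not time-respecting, so $\lambda(xw)>t$. These three inequalities say that $(z,y,w,x)$ is correlated. ∎

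**Proof of Theorem 2.** Let $O$ be an ATTO and $w$ a vertex.

Suppose $O^w$ has a bad path $x\to y\to z$. It must use a new arc. By Lemma A, that arc is $(y,z)$, and $(z,y,w,x)$ is correlated. But then $z\to y\to w\to z$ in $O$, contrary to (F3). So $O^w$ is a QTTO.

Now let $x\to y\to z\to x$ be a directed triangle of $O^w$. The path $xyz$ is time-respecting by (F1) and has no shortcut, so $(x,y)$ is not new by Lemma A(a). By symmetry, no arc of the triangle is new. Hence *every directed triangle of $O^w$ is a directed triangle of $O$ that avoids $w$*. In particular, $O^w$ is again an ATTO, by (F3).

After pivoting at every vertex we therefore have a QTTO with no directed triangle. It is a TTO by (F2). ∎

### 2.3 Proof of Theorem 1

**(ii)⇒(i)** is Theorem 2.

**(i)⇒(iii).** A TTO is an ATTO by (F2) and (F3). It contains every necessary arc $e$, since otherwise it would contain $\bar e$, which forces $e$. It is acyclic by (F2), and hence so is $\mathrm{Ness}(\mathcal G)$.

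**(iii)⇒(ii).** This is the usual 2-SAT argument. Implications come in contrapositive pairs, so if $e$ forces $f$, then $\bar f$ forces $\bar e$.

Let $P$ be a maximal set of arcs that is closed under forcing and contains no two opposite arcs. Suppose some edge has neither of its arcs in $P$. By (iii), one of these two arcs, say $e$, does not force its reverse. Add to $P$ all arcs $f$ forced by $e$. For each such $f$, the arc $\bar f$ forces $\bar e$, so $\bar f$ is neither in $P$ nor forced by $e$. The enlarged set thus contradicts maximality. Hence $P$ is an orientation, and so an ATTO. ∎

## 3. An $O(nm)$ algorithm

Solving the 2-SAT instance $\mathrm{Aug}$ and then pivoting already recovers the running time of [3]. The expensive step is listing the correlated quadruples. We avoid it by repairing a QTTO one label at a time.

For a QTTO $O$ and a label $t$, let $B$ be the set of arcs of $O$ whose label is not $t$. Let $P$ be the set of arcs reachable from $B$ in $\mathrm{Imp}$. Then $B\subseteq P\subseteq O$.

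**Lemma B.** *If $\mathcal G$ has a TTO, then some QTTO contains $P$ and has no directed triangle of label $t$.*

*Proof.* Let $T$ be a TTO. Let $R$ be the orientation that contains $P$ and agrees with $T$ on all other edges. If one arc of a bad path is in $P$, then so is the reverse of its other arc. A bad directed path of $R$ would therefore avoid $P$ and lie in $T$. So $R$ is a QTTO.

Call $(u,v,w)$ a *witness* if $u\to v\to w\to u$ is a directed triangle of label $t$ in $R$, and $(v,u),(v,w)\in T$. Every triangle has a source in $T$, so it suffices to show that there is no witness.

Any witness has $(u,v)\in R\setminus T\subseteq P$. Choose one that minimizes the distance in $\mathrm{Imp}$ from $B$ to $(u,v)$. This distance is positive, because $uv$ has label $t$. Let $(u',v')\in P$ precede $(u,v)$ on a shortest chain of implications from $B$. Then $(u',v')$ and $(v,u)$ are the two arcs of a bad path: either $v'=v$ and the path is $u'vu$, or $u'=u$ and the path is $vuv'$. Since $(v,u)\in T$, we get $(v',u')\in T$.

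Pivoting $R$ at $w$ reverses $(u,v)$. We claim that it also reverses $(u',v')$. Otherwise the bad path lies in $R^w$, so by Lemma A it is $u'vu$ and $(u,v,w,u')$ is correlated. But then $(v,w)\in T$ gives $(u,v)\in T$ by (1), which is false.

Hence $u'\to v'\to w\to u'$ is a directed triangle of $R$. It shares an edge with $uvw$, so it has label $t$ by (F1).

Finally, $(v',w)\in T$. This is clear if $v'=v$. Otherwise $vuv'$ is bad, so $\lambda(vv')<t$. Then $vwv'$ is bad too, and $(v,w)\in T$ gives $(v',w)\in T$.

So $(u',v',w)$ is a witness at smaller distance from $B$, a contradiction. ∎

**Proof of Theorem 3.** We use the fact that a 2-SAT formula can be satisfied, or found unsatisfiable, in time linear in its size [2]. Give each edge a Boolean variable for its direction. Forbidding one directed path is then a clause with two literals. The algorithm is as follows.

1. Find a QTTO $O$ by 2-SAT. If there is none, reject.
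2. For each label $t$ in turn, compute $P$ from the current $O$. Use 2-SAT to find a QTTO that contains $P$ and avoids $b\to c\to a$ whenever $(a,b)\in P$ and $abc$ is a triangle of label $t$. If there is none, reject. Otherwise replace $O$ by it.
3. Pivot once at each vertex and output the result.

*Correctness.* Every rejection is correct, by (F2) and Lemma B. Round $t$ of step 2 changes only edges of label $t$, because $B\subseteq P$.

Suppose that, just after round $t$, a correlated $(a,b,c,d)$ with $abc$ of label $t$ has $a\to b\to c\to a$. Then $d\to c$ by (1). This arc does not have label $t$, so it is in $B$. By (1) again, $(a,b)\in P$. So $b\to c\to a$ was forbidden in this round, a contradiction.

Later rounds do not change edges of label $t$. By (F3), step 2 therefore ends with an ATTO, and by Theorem 2 the output is a TTO.

*Running time.* Ignore isolated vertices, so that $n\le 2m$. A matrix of labels can be built, and the edges grouped by label, in time $O(n^2+m\log m)=O(nm)$. Each edge lies in $O(n)$ paths and triangles, so step 1 takes time $O(nm)$.

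Let $m_t$ be the number of edges of label $t$. All arcs of $P\setminus B$ have label $t$, so they can be found by searching only the $O(nm_t)$ implications that enter arcs of label $t$. The formula of round $t$ has only the edges of label $t$ as variables, and it has $O(nm_t)$ clauses. Summing over $t$, step 2 takes time $O(nm)$.

Each pivot is one scan of the edges, so step 3 also takes time $O(nm)$. ∎

## 4. Several labels per edge

Now let each edge $e$ carry a nonempty finite set of labels, with minimum $\ell(e)$ and maximum $h(e)$. Put $\ell=-\infty$ on non-edges. The multilabel definitions of [3] read as follows.

- A path $xyz$ is time-respecting if $\ell(xy)\le h(yz)$. It is bad if moreover $\ell(xz)<h(yz)$.
- A shortcut requires $x\to z$ and $\ell(xz)\ge h(yz)$.
- An edge "has label $t$" if its label set is exactly $\{t\}$.
- The inequalities for a correlated quadruple are $\ell(ad)<t$, $\ell(bd)\le t$ and $\ell(cd)>t$.

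All other definitions are unchanged.

**Theorem 4.** *Theorems 1, 2 and 3 hold for multilabel temporal graphs. The running time assumes that $\ell$ and $h$ are given.*

*Proof.* We check each place where labels were compared.

*(F1).* Let $t$ be the largest value of $h$ on $x\to y\to z\to x$. If $h(yz)=t$, then $xyz$ is time-respecting, so $\ell(zx)\ge t$. Hence $zx$ has label set $\{t\}$. Continue around the triangle.

*(F2).* Choose $y\to z$ on the cycle with $h(yz)$ largest.

*(F3).* The paths $bcd$, $bdc$ and $dba$ are still bad, because $\ell(bd)\le t<h(cd)$ and $\ell(ad)<t$.

*Lemma A.* The new arc and its detour have a common label set $\{t\}$, and $(*)$ holds as before. In (a) we have $t\le h(yz)$, and the two applications of $(*)$ give $x\to z$ and
$$\ell(xz)\ge h(wz)\ge\ell(wz)\ge h(yz).$$
In (b), replace $\lambda$ by $\ell$ throughout.

*Section 3.* In Lemma B, the bad path $vuv'$ gives $\ell(vv')<t$, so $vwv'$ is bad. In the algorithm, the rounds range over those $t$ for which some edge has label set $\{t\}$. The inequality $\ell(cd)>t$ shows that $cd$ does not have label set $\{t\}$.

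The rest of the proofs is unchanged. ∎
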